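\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[A subword proof of the interval Pieri formula]{A subword proof of the interval Pieri formula for Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theoreme}{Theorem}[section]
\newtheorem{Proposition}[Theoreme]{Proposition}
\newtheorem{Lemme}[Theoreme]{Lemma}
\newtheorem{Definition}[Theoreme]{Definition}
\newtheorem{Remarque}[Theoreme]{Remark}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\begin{abstract}
Pons proved that the Pieri formula for double Grothendieck polynomials is an alternating sum over an interval of the Bruhat order. We give a short proof of this theorem. Like the original one, it starts from Lascoux's expression of the product in the 0-Hecke algebra. The far end of the interval is then obtained by erasing letters from a reduced word, and the subword property replaces the classification of Bruhat chains.
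\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Schubert calculus asks how the classes of Schubert varieties multiply. In the equivariant $K$-theory of the flag variety, these classes are represented by the double Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS,Lascoux}. The basic case of the problem is the Pieri formula, also named after Monk or Chevalley, in which one factor is the class of a divisor.

Let $s_i=(i,i+1)$ be the simple transpositions of $\Sn$, let $\ell$ be the length function, and let $\omega=[n,\dots,1]$. We write $\sigma_j$ for $\sigma(j)$. The \emph{isobaric divided differences} act on Laurent polynomials in $x_1,\dots,x_n,y_1,\dots,y_n$ by
\begin{equation}
f\pi_i:=\frac{x_if-x_{i+1}f^{s_i}}{x_i-x_{i+1}},
\qquad
\hat\pi_i:=\pi_i-1,
\end{equation}
where $f^{s_i}$ is $f$ with $x_i$ and $x_{i+1}$ exchanged. One has $\pi_i^2=\pi_i$. Both families satisfy the braid relations, so that products along a reduced word of $\mu\in\Sn$ define operators $\pi_\mu$ and $\hat\pi_\mu$. The \emph{Grothendieck polynomials} are given by
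\begin{equation}
\label{eq:G}
G_{(\omega)}:=\prod_{i+j\leq n}(1-y_jx_i^{-1}),
\qquad
G_{(\omega\mu)}:=G_{(\omega)}\pi_\mu .
\end{equation}
The sign $\equiv$ denotes congruence modulo the ideal generated by the differences $f(x)-f(y)$ with $f$ symmetric. The $G_{(\mu)}$ form a basis of the quotient over $\mathbb{Z}[y_1^{\pm1},\dots,y_n^{\pm1}]$, see \cite{Lascoux}.

Throughout the article, $\sigma\in\Sn$ and $1\leq k<n$ are fixed, and $P:=\mathfrak{S}_k\times\mathfrak{S}_{n-k}$. Since $G_{(s_k)}=1-y_1\cdots y_k/(x_1\cdots x_k)$, expanding $G_{(\sigma)}G_{(s_k)}$ is the same problem as expanding
\begin{equation}
\Pi:=G_{(\sigma)}\,\frac{y_{\sigma_1}\cdots y_{\sigma_k}}{x_1\cdots x_k}.
\end{equation}
Lascoux \cite[Theorem 6.4]{Lascoux} turned it into a question on operators.

\begin{Theoreme}[Lascoux]
\label{thm:Lascoux}
If $\zeta$ is the longest element of the coset $\sigma P$, then
\begin{equation}
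\Pi\equiv G_{(\omega)}\,\hat\pi_{\omega\zeta}\,\pi_{\zeta^{-1}\sigma}.
\end{equation}
\end{Theoreme}

An answer in terms of chains was found by Lenart \cite{Lenart} for one set of variables, and by Lenart and Postnikov \cite[Corollary 8.2]{LP} in general. Let $r_1,r_2,\dots$ be the transpositions $(a,b)$ with $a\leq k<b$, listed as
\begin{equation}
\label{eq:list}
(1,n),\dots,(k,n),\ (1,n-1),\dots,(k,n-1),\ \dots,\ (k,k+1).
\end{equation}
We call $J=(j_1<\dots<j_d)$ \emph{admissible} if each step of
\begin{equation*}
\sigma\lessdot\sigma r_{j_1}\lessdot\dots\lessdot\sigma r_{j_1}\cdots r_{j_d}=:\mu(J)
\end{equation*}
is a cover in the Bruhat order.

\begin{Theoreme}[Lenart and Postnikov]
\label{thm:LP}
One has $\Pi\equiv\sum_J(-1)^{|J|}G_{(\mu(J))}$, where $J$ runs over the admissible sets.
\end{Theoreme}

Our purpose is to give a short proof of the following result \cite[Theorem 1.3]{Pons}.

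\begin{Theoreme}[Pons]
\label{thm:interval}
Among the permutations $\mu(J)$ with $J$ admissible, there is a unique one of maximal length, say $\eta$, and
\begin{equation}
\label{eq:interval}
G_{(\sigma)}\,\frac{y_{\sigma_1}\cdots y_{\sigma_k}}{x_1\cdots x_k}
\equiv\sum_{\sigma\leq\mu\leq\eta}(-1)^{\ell(\mu)-\ell(\sigma)}G_{(\mu)}.
\end{equation}
\end{Theoreme}

The only earlier proof we know of is that of Pons \cite{Pons}, see also \cite{PonsThesis}. She first shows that the support of the sum is closed by interval, by means of a change of basis, a lemma on cosets and the M\"obius function of the Bruhat order. She then studies chains in the $k$-Bruhat order, characterizes the admissible ones by a forbidden pattern, and deduces that the support has a greatest element. The support can also be described through Deodhar's lifts \cite{Deodhar}, by the Chevalley formulas of Griffeth and Ram \cite{GR} and of Lenart and Shimozono \cite{LSh}. This description accounts for the closure by interval, but it does not exhibit a greatest element.

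We keep the starting point of Pons, Theorem \ref{thm:Lascoux}, and her division of the problem into two steps. The new idea is to treat the second step with subwords instead of chains. In a suitable reduced word of $\omega\sigma$, certain letters are needed by every term of the sum, and the product of these letters is itself a term. By the subword property, it is the extreme one.

Section \ref{sec:background} lists the textbook facts that we use. In Section \ref{sec:closure}, we expand the product of operators. Theorem \ref{thm:interval} is proved in Section \ref{sec:interval}, where Theorem \ref{thm:LP} serves only to recognize the top of the interval as the end of the longest chain. Section \ref{sec:chain} is a complement, not needed for the proof: it makes this chain explicit, and shows that the appeal to Theorem \ref{thm:LP} can be avoided.

\section{Background}
\label{sec:background}

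\subsection{Bruhat order}

Words in the $s_i$ are written in boldface, and the product of a word $\bp$ is denoted by $p$. A subword is a choice of some of the letters, and need not be reduced. The following properties are standard \cite[Chapters 1 and 2]{BB}.

\begin{enumerate}[label=(B\arabic*), ref=(B\arabic*)]
\item \label{B:cover}
For $a<b$, one has $z\cdot(a,b)<z$ if and only if $z_a>z_b$, and these relations generate the order. The length drops by exactly one if and only if there is no $c$ with $a<c<b$ and $z_a>z_c>z_b$.
\item \label{B:subword}
\emph{Subword property.} If $\bp$ is reduced, every subword of $\bp$ has product $\leq p$, and every $z\leq p$ is the product of a reduced subword of $\bp$.
\item \label{B:lifting}
\emph{Lifting property.} If $s_ip<p$, then
\begin{equation*}
z\leq p\iff\min(z,s_iz)\leq s_ip.
\end{equation*}
In particular, $\{z~;~z\leq p\}$ is stable under $z\mapsto s_iz$. The same holds for multiplication on the right.
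\item \label{B:rank}
For fixed $j$ and $h$, the numbers $\#\{i\leq j~;~z_i>h\}$ and $\#\{i\geq j~;~z_i<h\}$ are weakly increasing functions of $z$.
\item \label{B:omega}
The map $z\mapsto\omega z$ reverses the order, and $\ell(\omega z)=\ell(\omega)-\ell(z)$.
\end{enumerate}

\subsection{Reduced words and labels}
\label{sec:labels}

Let us read a reduced word from left to right, starting from the identity. Each letter $s_i$ exchanges the two values which currently stand in positions $i$ and $i+1$. The transposition of these two \emph{values} is the \emph{label} of the letter. The labels are the pairs of values that appear in decreasing order in the product, each pair occurring once. Erasing letters whose labels are $t_1,\dots,t_d$, from left to right, multiplies the product on the left by $t_1\cdots t_d$. This is seen by erasing the rightmost one first.

We shall work with the permutations
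\begin{equation}
u:=\omega\zeta,\qquad v:=\zeta^{-1}\sigma\in P,\qquad w:=uv=\omega\sigma .
\end{equation}
The positions $1,\dots,k$ form the \emph{left block}, and the others form the \emph{right block}. As $u$ is increasing on each block, $\ell(uv')=\ell(u)+\ell(v')$ for all $v'\in P$. By \ref{B:subword}, the map $v'\mapsto uv'$ is therefore order preserving on $P$. Note also that $v'\leq v$ implies $v'\in P$. We fix reduced words $\bu$ and $\bv$, so that $\bw:=\bu\bv$ is a reduced word of $w$.

\section{Closure by interval}
\label{sec:closure}

By Theorem \ref{thm:Lascoux}, we have to expand $\hat\pi_u\pi_v$. Its support turns out to be
\begin{equation}
\label{eq:F}
F:=\{z\leq w~;~z\nleq uv'\text{ for all }v'<v\}.
\end{equation}
It is clear from this definition that $z\in F$ implies $[z,w]\subseteq F$.

\begin{Proposition}
\label{prop:expansion}
One has $\hat\pi_u\pi_v=\sum_{z\in F}(-1)^{\ell(w)-\ell(z)}\pi_z$.
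\end{Proposition}

This is equivalent to \cite[Proposition 3.2]{Pons}. We prove it directly with a classical tool, the decreasing analogue of the Demazure product (see \cite{He}), which here computes Deodhar's lift.

\begin{proof}
Set $m_i(z):=\min(z,s_iz)$. The product $\hat\pi_i\pi_p$ is equal to $\pi_{s_ip}-\pi_p$ if $s_ip>p$, and to $0$ otherwise. In both cases,
\begin{equation*}
\hat\pi_i\pi_p=\sum_{m_i(z)=p}(-1)^{1+\ell(p)-\ell(z)}\pi_z .
\end{equation*}
Write $\bu=s_{i_1}\cdots s_{i_L}$ and $m:=m_{i_L}\circ\dots\circ m_{i_1}$. By iteration,
\begin{equation*}
\hat\pi_u\pi_v=\sum_{m(z)=v}(-1)^{\ell(w)-\ell(z)}\pi_z .
\end{equation*}
For $v'\in P$, the lengths add in $uv'$, so \ref{B:lifting} removes the letters of $\bu$ one at a time and gives $z\leq uv'\Leftrightarrow m(z)\leq v'$. Hence $z\in F$ if and only if $m(z)=v$.
\end{proof}

To check that a permutation belongs to $F$, we count entries in left and right factors, as is done in \cite[Section 4.3]{Pons}.

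\begin{Lemme}
\label{lemme:test}
Let $z\leq w$. Suppose that, whenever $j<c\leq k$ or $k<c<j$,
\begin{equation}
\label{eq:side}
z_j\text{ and }w_j\text{ lie strictly on the same side of }w_c.
\end{equation}
Then $z\in F$.
\end{Lemme}

\begin{proof}
Assume that $z\leq uv'$ with $v'<v$. By \ref{B:cover}, we have $v'\leq vt<v$ for some transposition $t$. Then $t\in P$ and $z\leq wt<w$.

If $t=(a,c)$ with $a<c\leq k$, then $w_a>w_c$. Count the entries greater than $w_c$ in positions $1,\dots,a$. By \eqref{eq:side}, $z$ has as many as $w$, whereas $wt$ has one fewer. This contradicts \ref{B:rank}. If $t=(c,b)$ with $k<c<b$, the entries smaller than $w_c$ in positions $b,\dots,n$ give the same contradiction.
\end{proof}

\section{Interval structure of $F$}
\label{sec:interval}

It remains to find a least element in $F$.

\begin{Definition}
\label{def:free}
A letter of $\bu$ is \emph{free} if erasing this letter alone from $\bw$ leaves a reduced word. All other letters of $\bw$, including all the letters of $\bv$, are \emph{bound}. We denote by $\theta$ the product of the bound letters, in the order in which they occur.
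\end{Definition}

\begin{Proposition}
\label{prop:interval}
The set $F$ is the interval $[\theta,w]$.
\end{Proposition}

The proof rests on two lemmas.

\begin{Lemme}
\label{lemme:bound}
A subword of $\bw$ whose product is in $F$ contains all the bound letters.
\end{Lemme}

\begin{Lemme}
\label{lemme:theta}
The permutation $\theta$ is in $F$.
\end{Lemme}

\begin{proof}[Proof of Lemma \ref{lemme:bound}]
Consider a subword of $\bw$ with product $z$. If it omits a letter of $\bv$, then its part in $\bv$ has a product $v'<v$. As $\bu$ followed by a reduced word of $v'$ is reduced, \ref{B:subword} gives $z\leq uv'$, and $z\notin F$.

Suppose now that it omits a bound letter of $\bu$, and let $\bu'$ be $\bu$ without this letter. The permutation $u$ has no decreasing subsequence of length three, so $\bu'$ is reduced by \ref{B:cover}. But $\bu'\bv$ is not reduced, so its shortest nonreduced prefix $\bp s$ ends with a letter $s$ of $\bv$. Since $ps<p$, every subword of $\bp s$ has the same product as a subword of $\bp$, by \ref{B:subword} and \ref{B:lifting}. Thus $z$ is also the product of a subword of $\bw$ which omits a letter of $\bv$, and again $z\notin F$.
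\end{proof}

\begin{proof}[Proof of Lemma \ref{lemme:theta}]
We have $\theta\leq w$ by \ref{B:subword}, so by Lemma \ref{lemme:test} it is enough to check \eqref{eq:side}.

Each label of $\bu$ has the form $(\alpha,\beta)$ with $\alpha>\beta$, where $\alpha$ is a value of the left block of $w$ and $\beta$ is a value of its right block. We call $[\beta,\alpha]$ the \emph{span} of the label. While $\bu$ is read, the values of either kind remain in increasing order. So a given $\alpha$, which moves to the left, meets decreasing values $\beta$, and a given $\beta$, which moves to the right, meets increasing values $\alpha$. In other words:
\begin{equation}
\label{eq:nested}
\begin{gathered}
\text{if two labels of $\bu$ share a value, then the span of}\\
\text{the earlier one is contained in the span of the later one.}
\end{gathered}
\end{equation}

Let $t_1,\dots,t_d$ be the labels of the free letters, from left to right. Then $\theta_j=t_1\cdots t_d(w_j)$, and we follow the value $w_j$ through $t_d,\dots,t_1$. If it never changes, \eqref{eq:side} is obvious. Otherwise, the first label to change it exchanges $w_j$ with some $w_{j'}$, where $j$ and $j'$ are in different blocks. Each further label that changes it shares a value with the preceding such label and occurs earlier in $\bu$. By \eqref{eq:nested}, $\theta_j$ lies in the closed interval with ends $w_j$ and $w_{j'}$.

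Now, a position $c$ as in Lemma \ref{lemme:test} is strictly between $j$ and $j'$. Since $(w_j,w_{j'})$ is the label of a free letter, $w_c$ is outside this interval by \ref{B:cover}. This proves \eqref{eq:side}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interval}]
Any $z\in F$ is the product of a reduced subword of $\bw$. By Lemma \ref{lemme:bound}, this subword contains the bound letters, so $\theta\leq z$ by \ref{B:subword}. Conversely, $[\theta,w]\subseteq F$ by Lemma \ref{lemme:theta} and \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Theorem \ref{thm:Lascoux}, Propositions \ref{prop:expansion} and \ref{prop:interval}, and then \eqref{eq:G} and \ref{B:omega} give
\begin{equation*}
\Pi\equiv\sum_{\theta\leq z\leq w}(-1)^{\ell(w)-\ell(z)}G_{(\omega)}\pi_z
=\sum_{\sigma\leq\mu\leq\omega\theta}(-1)^{\ell(\mu)-\ell(\sigma)}G_{(\mu)} .
\end{equation*}
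No terms cancel in Theorem \ref{thm:LP}, because $|J|=\ell(\mu(J))-\ell(\sigma)$. As the $G_{(\mu)}$ form a basis, the $\mu(J)$ are exactly the elements of $[\sigma,\omega\theta]$. The only one of maximal length is $\eta=\omega\theta$.
\end{proof}

Let us illustrate the construction on the running example of \cite{Pons}, where $\sigma=1362\vert54$ and $k=4$. Here $w=6415\vert23$, $u=1456\vert23$ and $v=4213\vert56$. We take $\bv=s_1s_3s_2s_1$ and the following word $\bu$:
\begin{equation*}
\begin{array}{c|cccccc}
\text{letter}&s_3&s_2&s_4&s_3&s_5&s_4\\ \hline
\text{label}&(4,3)&(4,2)&(5,3)&(5,2)&(6,3)&(6,2)
\end{array}
\end{equation*}
The last two letters are bound, because $643$ and $642$ are decreasing subsequences of $w$. The other four are free. So $\theta=s_5s_4v=6213\vert45$ and $\eta=1564\vert32$.

\begin{Remarque}
The proof of Proposition \ref{prop:expansion} is valid for any number of blocks, whereas both lemmas of this section use that there are only two. With three blocks, the support need not be an interval \cite[Section 6]{Pons}.
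\end{Remarque}

\section{The longest chain}
\label{sec:chain}

Pons also identifies the chain leading to $\eta$ \cite[Lemma 5.1]{Pons}. We recover her description without using Theorem \ref{thm:LP}. This gives a second way to see that $\eta=\omega\theta$. The reordering of commuting transpositions is borrowed from \cite[Section 4.2]{Pons}.

\begin{Proposition}
\label{prop:chain}
For every admissible $J$, one has $\mu(J)\leq\omega\theta$. The set $J_{\max}:=\{j~;~\sigma\lessdot\sigma r_j\}$ is admissible, and $\mu(J_{\max})=\omega\theta$.
\end{Proposition}

\begin{proof}
We multiply all chains on the left by $\omega$, so that they descend from $w$. In a saturated chain, two consecutive steps given by disjoint transpositions can be exchanged: both still descend by \ref{B:cover}, and together they lower the length by two. So the steps can be reordered freely, provided that transpositions sharing a position keep their relative order.

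Let $z=\omega\mu(J)$ and $k<c<j$. In \eqref{eq:list}, the transpositions moving $j$ precede those moving $c$. Position $c$ thus holds $w_c$ during each step $(a,j)$, and by \ref{B:cover} such a step leaves the entry in position $j$ on the same side of $w_c$. For $j<c\leq k$, the same argument applies once the steps $(a,b)$ are sorted by increasing $a$, and by decreasing $b$ for equal $a$. Hence $z\in F$ by Lemma \ref{lemme:test}, and $\mu(J)\leq\omega\theta$.

The labels of the free letters are the pairs $(w_a,w_b)$ with $(a,b)=r_j$ and $j\in J_{\max}$. Let us erase these letters one at a time, from left to right. A step changes a word $\bp s_i\bq$ into $\bp\bq$, where $\bp$ consists of bound letters and $s_i\bq$ is a suffix of $\bw$. It multiplies the product on the right by $q^{-1}s_iq=(a,b)$, just as if this letter alone were erased. Since $s_iq>q$, we have $q_a=i$ and $q_b=i+1$.

By Lemmas \ref{lemme:bound} and \ref{lemme:theta}, a reduced subword of $\bw$ with product $\theta$ contains all the bound letters, so these form a reduced word. If we had $ps_i<p$, then $p$ would be the product of a proper subword of $\bp$ followed by $s_i$. So $\theta$ would be the product of a subword of $\bw$ omitting a bound letter, which is impossible. Therefore $p_i<p_{i+1}$, that is, $(pq)_a<(pq)_b$, and the step descends. As there are $\ell(w)-\ell(\theta)$ steps, we obtain a saturated chain from $w$ to $\theta$.

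Finally, if $(a,b)$ precedes $(a,b')$ in this chain, then $w_a>w_b>w_{b'}$ by \eqref{eq:nested}, and $b>b'$ because $w$ covers $w\cdot(a,b')$. If $(a,b)$ precedes $(a',b)$, then $w_{a'}>w_a>w_b$, and $a<a'$ because $w$ covers $w\cdot(a',b)$. The steps can thus be put in the order \eqref{eq:list}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{Deodhar}
V.~V. Deodhar,
A splitting criterion for the Bruhat orderings on Coxeter groups,
\emph{Comm. Algebra} 15 (1987), 1889--1894.

\bibitem{GR}
S.~Griffeth and A.~Ram,
Affine Hecke algebras and the Schubert calculus,
\emph{European J. Combin.} 25 (2004), 1263--1283.

\bibitem{He}
X.~He,
A subalgebra of 0-Hecke algebra,
\emph{J. Algebra} 322 (2009), 4030--4039.

\bibitem{Lascoux}
A.~Lascoux,
Anneau de Grothendieck de la vari\'et\'e de drapeaux,
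in \emph{The Grothendieck Festschrift, Vol.~III}, Progr. Math. 88, Birkh\"auser, Boston, 1990, 1--34.

\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger,
Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 295 (1982), 629--633.

\bibitem{Lenart}
C.~Lenart,
A $K$-theory version of Monk's formula and some related multiplication formulas,
\emph{J. Pure Appl. Algebra} 179 (2003), 137--158.

\bibitem{LP}
C.~Lenart and A.~Postnikov,
Affine Weyl groups in $K$-theory and representation theory,
\emph{Int. Math. Res. Not. IMRN} (2007), Art. ID rnm038.

\bibitem{LSh}
C.~Lenart and M.~Shimozono,
Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds,
\emph{Amer. J. Math.} 136 (2014), 1175--1213; arXiv:1203.3237.

\bibitem{Pons}
V.~Pons,
Interval structure of the Pieri formula for Grothendieck polynomials,
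\emph{Internat. J. Algebra Comput.} 23 (2013), 123--146. Statement numbers refer to arXiv:1206.6204.

\bibitem{PonsThesis}
V.~Pons,
\emph{Combinatoire alg\'ebrique li\'ee aux ordres sur les permutations},
Ph.D. thesis, Universit\'e Paris-Est, 2013; arXiv:1310.1805.

\end{thebibliography}

\end{document}
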